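\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\newcommand{\h}{\mathfrak h}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\qed}
\begin{document}

\begin{center}
{\sc\Large sharp stability conditions for the thermodynamic limit of classical and quantum disordered systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that the quenched specific pressure of a lattice system with independent couplings has a finite thermodynamic limit under a condition weaker than square summability. The variance of the interaction on a set $X$ may be divided by a factor which measures non-commutativity and is of order $|X|$ for isotropic quantum interactions. The condition is also necessary in three classes: Ising systems, finite-spin systems of bounded body order, and isotropic quantum systems with interactions on sets comparable to cubes. For example, a chain with isotropic interactions of variance $v_k$ on the intervals of length $k$ has finite pressure if and only if $\sum v_k/k<\infty$. Earlier results require $\sum v_k<\infty$.
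\end{abstract}

\section{Introduction, definitions and results}

We ask how strong the random interactions of a spin system on $\Z^d$ can be if its pressure is to have a finite thermodynamic limit. Existence of the limit for summable interactions goes back to \cite{V,PF}. Centred long range couplings were treated in \cite{KS,EH}. Zegarlinski \cite{Z} allowed classical many-body potentials made of an absolutely summable part and a square summable part. Contucci, Giardin\`a and Pul\'e \cite{CGP} proved existence of the limit under this stability condition for both classical and quantum systems. Contucci and Starr \cite{CS} gave a version for Ising spins with $p$-th moments, $1\le p\le2$. As far as we know, these are the weakest explicit conditions in the literature.

We show that conditions of this type are necessary for Ising spins and for bounded body order, but not for quantum many-body interactions. For the latter we give a weaker condition, which allows the energy variance per site to be infinite, and we prove that it is sharp. The main tool is a matrix inequality derived from the monogamy of entanglement.

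We work in the setting of \cite{CGP}, with free boundary conditions. Each site carries either a probability space $({\cal S},\mu)$ (classical case) or a Hilbert space ${\cal H}$ of finite dimension $D\ge2$ (quantum case). For each finite non-empty $X\subset\Z^d$ we are given a finite family $\Phi_X^{(j)}$, $j\in n_X$, of bounded measurable real functions on ${\cal S}^X$, or of self-adjoint operators on ${\cal H}^{\otimes X}$. The couplings $J_X^{(j)}$ are independent and integrable, and $\Av$ is their average. The $\Phi$'s and the laws of the $J$'s are translation invariant. For a finite $\Lambda$ with $N$ sites let
\[
W_X=\sum_{j\in n_X}J_X^{(j)}\Phi_X^{(j)},\qquad U_\Lambda=\sum_{X\subset\Lambda}W_X,\qquad Z_\Lambda=\Tr e^{U_\Lambda},\qquad p_\Lambda=\frac1N\Av\ln Z_\Lambda .
\]

\noindent{\bf Examples:}
\begin{enumerate}
\item {\it Ising spin glass.} Here ${\cal S}=\{-1,1\}$, $\mu$ is uniform and $\Phi_X=\prod_{i\in X}\sigma_i$, with no restriction on $X$.
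\item {\it Bounded body order.} The system is quantum, or ${\cal S}$ is finite and $\mu$ has full support. For some $k$ there are no interactions with $|X|>k$. The $\Phi$'s are arbitrary, normalised by $\Tr\Phi_X^{(j)}=0$. For centred couplings this normalisation does not affect $p_\Lambda$.
\item {\it Isotropic quantum spin glass.} Here ${\cal H}=\C^2$ and, in terms of the Pauli matrices,
\[
W_X=\big(3^{-|X|}v_X\big)^{1/2}\sum_{\alpha\in\{x,y,z\}^X}\xi_{X,\alpha}\prod_{i\in X}\sigma_i^{\alpha_i}.
\]
The numbers $v_X\ge0$ are translation invariant. The $\xi$'s are i.i.d., centred, of variance one, and $\Av[\xi^2\ln(1+|\xi|)]<\infty$.
\end{enumerate}

\noindent{\bf Notation:} In the classical case $\Tr$ is integration against the product measure, $\|\cdot\|$ is the supremum norm, $\lmax$ is the supremum, and we set $D=1$. We write $C_L=\{1,\dots,L\}^d$, and $L(X)$ is the least $L$ such that a translate of $C_L$ contains $X$. For translation invariant $f_X\ge0$ we put
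\[
\ssum_X f_X:=\sum_{X\ni0}\frac{f_X}{|X|}.
\]
This sum counts each translation class once, so $\sum_{X\subset\Lambda}f_X\le N\sum^*f_X$. A van Hove sequence is one in which, for every $r$, the fraction of sites within distance $r$ of the complement tends to zero.

\begin{definition}
A {\rm block} is a finite sum $W=\sum_jJ_j\Phi_j$ with independent centred couplings of finite variances $s_j^2$. In the quantum case we define
\[
v(W)=\Big\|\sum_js_j^2\Phi_j^2\Big\|,\qquad
w(W)=\Big\|\big[s_js_k\,\Phi_k\Phi_j\big]_{j,k}\Big\|,\qquad
\ell(W)=1+\ln\frac{v(W)}{w(W)},
\]
where $[\,\cdot\,]_{j,k}$ is a matrix with operator entries. In the classical case $v$ is defined in the same way and $\ell=1$. We also set $\ell=1$ if $v=0$.
\end{definition}

The order of the factors in $w$ matters. With $\Phi_j\Phi_k$ in its place the norm would be $v$, so $\ell=1$ when the $\Phi_j$ commute. In general $w\le v$, and hence $\ell\ge1$, because the matrix is self-adjoint and
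\[
\Big|\sum_{j,k}s_js_k\langle\Phi_ku_j,\Phi_ju_k\rangle\Big|\le\sum_{j,k}s_k^2\|\Phi_ku_j\|^2\le v\sum_j\|u_j\|^2 .
\]
Neither $v$ nor $w$ changes when the block is tensored with an identity. In Example 3 we shall find
\begin{equation}\label{ell}
\ell(W_X)=1+|X|\ln(3/2).
\end{equation}

\begin{definition}
The potential is {\rm weakly stable} if there is a translation invariant splitting $J_X^{(j)}=\tilde J_X^{(j)}+\hat J_X^{(j)}$, with $\hat J_X^{(j)}$ a centred function of $J_X^{(j)}$, such that:
\begin{enumerate}
\item for some $R<\infty$, each $\hat J_X^{(j)}$ is Gaussian or obeys $|\hat J_X^{(j)}|\,\|\Phi_X^{(j)}\|\le R$;
\item with $\hat W_X=\sum_j\hat J_X^{(j)}\Phi_X^{(j)}$,
\[
\|\tilde U\|_1:=\ssum_X\sum_j\Av|\tilde J_X^{(j)}|\,\|\Phi_X^{(j)}\|<\infty,\qquad
\|\hat U\|_*^2:=\ssum_X\frac{v(\hat W_X)}{\ell(\hat W_X)}<\infty .
\]
\end{enumerate}
\end{definition}

To compare this with earlier conditions, let $\psi(t)=\min(t,t^2)$ and
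\[
S(U)=\ssum_X\sum_j\Av\,\psi\big(|J_X^{(j)}|\,\|\Phi_X^{(j)}\|\big).
\]
For a centred coupling consider the splitting
\begin{equation}\label{trunc}
\hat J=J\,1_{|J|\|\Phi\|\le1}-\Av\big[J\,1_{|J|\|\Phi\|\le1}\big],\qquad \tilde J=J-\hat J .
\end{equation}
Then $|\hat J|\|\Phi\|\le2$ and
\[
\Av\hat J^2\le\Av\big[J^21_{|J|\|\Phi\|\le1}\big],\qquad \Av|\tilde J|\le2\Av\big[|J|1_{|J|\|\Phi\|>1}\big].
\]
So for centred couplings $S(U)<\infty$ implies weak stability. A potential is stable in the sense of \cite{CGP} if it is the sum of two independent potentials, one with $\sum^*\sum_j\Av|J|\|\Phi\|<\infty$, and one centred with $\sum^*\sum_j\Av J^2\|\Phi\|^2<\infty$. Taking $\hat J=0$ in the first and (\ref{trunc}) in the second shows that every such potential is weakly stable.

Our main result is the following.

\begin{theorem}\label{main}
Let the potential be weakly stable and put $x=e^R\|\hat U\|_*^2$. Then, for every $\Lambda$,
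\begin{equation}\label{bound}
|p_\Lambda-\ln D|\le\|\tilde U\|_1+3\sqrt{x\ln D}+17x .
\end{equation}
There is a finite $p$ such that $p_\Lambda\to p$ along every van Hove sequence, and $L^{-d}\ln Z_{C_L}\to p$ almost surely. In the quantum case both convergence statements also hold, with another limit, for $\lmax(U_\Lambda)$ in place of $\ln Z_\Lambda$.
\end{theorem}

It rests on an inequality in which the lattice plays no role.

\begin{theorem}\label{matrix}
Let $V=\sum_gW_g$ be a finite sum of independent blocks of self-adjoint $n\times n$ matrices. Suppose that each coupling is Gaussian or obeys $|J|\|\Phi\|\le R$. Then
\begin{equation}\label{bennett}
\ln\big\|\Av e^{V}\big\|\le3\sqrt{x\ln n}+17x,\qquad x=e^R\sum_g\frac{v(W_g)}{\ell(W_g)} .
\end{equation}
For classical blocks (\ref{bennett}) holds with $n=1$. For matrices with Gaussian couplings,
\begin{equation}\label{nck}
\Av\lmax(V)\le12\Big(\ln n\,\sum_g\frac{v(W_g)}{\ell(W_g)}\Big)^{1/2}.
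\end{equation}
\end{theorem}

Without the factors $\ell$, (\ref{nck}) follows from the non-commutative Khintchine inequality \cite{LP}. Refinements of that inequality which detect non-commutativity of the sum as a whole are given in \cite{T,BBH}. Closest to our method are \cite{BKM,BKNPW}, which express moments of random matrices through operators on Fock spaces. The matrix defining $w$, and the bound of its largest eigenvalue by $v$, appear in \cite{BKNPW}. For the mean field model built from all Pauli strings of weight $k\le\sqrt N/2$, with total variance one, \cite{BKM} proves the bound $O(\sqrt{N/k})$, which also follows from (\ref{ell}) and (\ref{nck}). The new feature of Theorem \ref{matrix} is that each block earns its own factor $\ell$, however it commutes or overlaps with the others. This is needed on a lattice, where most pairs of terms commute and the interactions act on many scales.

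We turn to necessity, for centred couplings. Means with $\sum^*\sum_j|\Av J|\|\Phi\|<\infty$ change $p_\Lambda$ only by a bounded amount. For centred couplings $\Av\ln Z_\Lambda$ is superadditive under partitions of $\Lambda$ \cite[Theorem 1]{CGP}. Tiling a large cube by smaller cubes and single sites gives $\lim_Lp_{C_L}=\sup_Lp_{C_L}$, so the only question is whether this limit is finite.

\begin{theorem}\label{iff}
In Examples 1 and 2, with centred couplings, the following are equivalent: $\sup_Lp_{C_L}<\infty$; $S(U)<\infty$; the potential is weakly stable.
\end{theorem}

For Ising spins the sufficiency of $S(U)<\infty$ is implicit in the proofs of \cite{CS}. The content of Theorem \ref{iff} is the converse. The next result holds for arbitrary quantum interactions.

\begin{theorem}\label{nec}
In the quantum case with centred couplings let
\[
u_X=\min_\rho\sum_j\Big(\tfrac12\Av|J_X^{(j)}|\Big)^2\Big(\Tr\rho\,(\Phi_X^{(j)})^2-(\Tr\rho\,\Phi_X^{(j)})^2\Big),
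\]
the minimum being over density matrices on ${\cal H}^{\otimes X}$. If $\sup_Lp_{C_L}<\infty$, then $\sum^*u_X/L(X)^d<\infty$.
\end{theorem}

\begin{corollary}\label{cor}
The potential of Example 3 is weakly stable if
\begin{equation}\label{iso}
\sum_{X\ni0}\frac{v_X}{|X|^2}<\infty .
\end{equation}
Suppose that, for some $c>0$, $|X|\ge cL(X)^d$ whenever $v_X>0$. Then (\ref{iso}) is necessary and sufficient for a finite limit of $p_{C_L}$.
\end{corollary}

In Example 3 the stability condition of \cite{CGP} requires $\sum_{X\ni0}v_X/|X|<\infty$, which is finiteness of the energy variance per site. So we gain a full power of $|X|$, and nothing more can be gained. For instance, let $d=1$, with $v_X=k^{-\gamma}$ on intervals of length $k$ and $v_X=0$ otherwise. The pressure is finite exactly when $\gamma>0$, whereas \cite{CGP} covers $\gamma>1$. We do not claim that weak stability is necessary outside the three classes above, for example for isotropic interactions on large sparse sets.

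\section{Proof of the Theorems}

We need three lemmas. For an operator $M$ on $\C^n\otimes\h$, let $M^\Gamma$ be its partial transpose on the factor $\C^n$. The first lemma limits the entanglement that $\C^n$ can share with many other systems. Tests with small partial transpose were used by Rains \cite{R} to bound distillable entanglement, and other monogamy inequalities can be found in \cite{KW}.

\begin{lemma}\label{mono}
For $a=1,\dots,m$ let $Q_a$ act on $\C^n\otimes\h_a$, with $0\le Q_a\le1$ and $\|Q_a^\Gamma\|\le1/K_a$, where $K_a\ge1$. Then, on $\C^n\otimes\h_1\otimes\dots\otimes\h_m$,
\[
\sum_{a=1}^m(\ln K_a)\,Q_a\le\ln n+m\ln3 .
\]
\end{lemma}

\begin{proof}
For any bounded operators $M_a$ on $\C^n\otimes\h_a$ we have $(M_1\cdots M_m)^\Gamma=M_m^\Gamma\cdots M_1^\Gamma$. This is clear for elementary tensors, since the $\h_a$ are different factors, and it extends by linearity. Also $\|M\|\le n\|M^\Gamma\|$, because each of the $n\times n$ operator entries of $M$ is an entry of $M^\Gamma$. Hence
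\begin{equation}\label{prod}
\|M_1\cdots M_m\|\le n\prod_a\|M_a^\Gamma\| .
\end{equation}
Fix a unit vector $F$ and $\delta>0$, and let $q_a=\langle F,Q_aF\rangle$. On $t$ copies of the system define
\[
M_a=\sum_{Y\subset\{1,\dots,t\},\ |Y|\ge(q_a-\delta)t}Q_a^{\otimes Y}\otimes(1-Q_a)^{\otimes Y^c}.
\]
Then $0\le M_a\le1$. The expectation of $M_a$ in $F^{\otimes t}$ is the probability that a binomial $(t,q_a)$ variable is at least $(q_a-\delta)t$, and this tends to $1$. Therefore
\[
\|(1-M_1\cdots M_m)F^{\otimes t}\|\le\sum_a\|(1-M_a)F^{\otimes t}\|\to0\qquad(t\to\infty).
\]
On the other hand $\|(1-Q_a)^\Gamma\|\le2$, so
\[
\|M_a^\Gamma\|\le K_a^{-(q_a-\delta)t}\sum_Y2^{t-|Y|}\le K_a^{-(q_a-\delta)t}\,3^t .
\]
By (\ref{prod}) in dimension $n^t$, we get $1-o(1)\le n^t3^{mt}\prod_aK_a^{-(q_a-\delta)t}$. Take logarithms, divide by $t$, and let $t\to\infty$ and then $\delta\to0$.
\end{proof}

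For the second lemma consider independent matrix blocks $W_g=\sum_{\alpha\in I_g}J_\alpha\Phi_\alpha$ with bounded couplings, discarding terms that vanish. Write $I$ for the disjoint union of the $I_g$, and $v_g,w_g,\ell_g$ for the parameters of $W_g$. Let $\h_\alpha$ be the space of centred square integrable functions of $J_\alpha$. The space of square integrable $\C^n$-valued functions of the couplings has the Hoeffding decomposition
\[
{\cal L}=\bigoplus_{m\ge0}{\cal L}^m,\qquad{\cal L}^m=\bigoplus_{Y\subset I,\ |Y|=m}{\cal L}_Y,\qquad{\cal L}_Y=\C^n\otimes\bigotimes_{\alpha\in Y}\h_\alpha .
\]
Let $\Pi_\alpha$ be the projection that averages over $J_\alpha$, and regard $J_\alpha$ as a multiplication operator. Put
\[
A_g=\sum_{\alpha\in I_g}\Phi_\alpha\Pi_\alpha J_\alpha,\qquad A=\sum_gA_g .
\]
Since the couplings are centred, $A$ maps ${\cal L}^m$ into ${\cal L}^{m-1}$ and annihilates ${\cal L}^0$.

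\begin{lemma}\label{annih}
For $f\in{\cal L}^m$,
\[
\|Af\|^2\le(\ln n+3m)\Big(\sum_g\frac{v_g}{\ell_g}\Big)\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $m\ge1$, $\h^g=\bigoplus_{\alpha\in I_g}\h_\alpha$ and $\h=\bigoplus_g\h^g$. Write $f=\sum_Yf_Y$, and define $F\in\C^n\otimes\h^{\otimes m}$ as follows. Its component in $\C^n\otimes\h_{\alpha_1}\otimes\dots\otimes\h_{\alpha_m}$ is $f_{\{\alpha_1,\dots,\alpha_m\}}/\sqrt{m!}$ if the $\alpha$'s are distinct, and zero otherwise. Then $F$ is symmetric and $\|F\|=\|f\|$.

Let $T_g=\sum_{\alpha\in I_g}\Phi_\alpha\otimes\langle J_\alpha|$, a map from $\C^n\otimes\h$ to $\C^n$. A superscript $(a)$ will indicate action on the $a$-th copy of $\h$. The component of $T_g^{(1)}F$ with distinct labels $\alpha_2,\dots,\alpha_m$ is $(A_gf)_{\{\alpha_2,\dots,\alpha_m\}}/\sqrt{m!}$, and the other components vanish. By symmetry,
\begin{equation}\label{firstq}
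\|A_gf\|^2=m\|T_g^{(1)}F\|^2=v_g\sum_{a=1}^m\langle F,Q_g^{(a)}F\rangle,\qquad Q_g:=T_g^*T_g/v_g .
\end{equation}
Since $T_gT_g^*=\sum_{\alpha\in I_g}s_\alpha^2\Phi_\alpha^2$, we have $0\le Q_g\le1$. In the orthonormal system $J_\alpha/s_\alpha$, the operator $v_gQ_g^\Gamma$ has entries $s_\alpha s_\beta(\Phi_\alpha\Phi_\beta)^T$. It is thus the full transpose of the matrix defining $w_g$, and $\|Q_g^\Gamma\|=w_g/v_g$.

Each $Q_g$ is supported on $\C^n\otimes\h^g$. So $\sum_a\sum_g\ell_gQ_g^{(a)}$ is the direct sum, over $(g_1,\dots,g_m)$, of the operators $\sum_a\ell_{g_a}Q_{g_a}^{(a)}$ on $\C^n\otimes\h^{g_1}\otimes\dots\otimes\h^{g_m}$. By Lemma \ref{mono} with $K_a=v_{g_a}/w_{g_a}$, each of these is at most $m+\ln n+m\ln3$. Then (\ref{firstq}) gives
\[
\sum_g\frac{\ell_g}{v_g}\|A_gf\|^2\le(\ln n+3m)\|f\|^2 .
\]
Now apply the Cauchy--Schwarz inequality to $\|Af\|\le\sum_g\|A_gf\|$.
\end{proof}

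The lower bounds use Khintchine's inequality. For independent uniform signs $\varepsilon_a$ and vectors $y_a$ in a Hilbert space,
\begin{equation}\label{kh}
\E\Big\|\sum_a\varepsilon_ay_a\Big\|\ge\Big(\frac13\sum_a\|y_a\|^2\Big)^{1/2}.
\end{equation}
It follows from H\"older's inequality, since the fourth moment is at most three times the square of the second.

\begin{lemma}\label{scalar}
Let $\zeta_a$ be finitely many independent centred real random variables, and let $S=\sum_a\Av\psi(|\zeta_a|)$. Then
\[
\Av\Big|\sum_a\zeta_a\Big|\ge\kappa(S):=\frac{S}{4\sqrt{1+S}} .
\]
\end{lemma}

\begin{proof}
Symmetrisation and (\ref{kh}) give $2\sqrt3\,\Av|\sum_a\zeta_a|\ge\Av(\sum_a\zeta_a^2)^{1/2}$. Let $\theta=\sum_a\min(1,\zeta_a^2)$, and let $\theta_a$ be the same sum without the term $a$. By Cauchy--Schwarz, $\sum_a\psi(|\zeta_a|)\le(\theta\sum_a\zeta_a^2)^{1/2}$. Since $\theta\le1+\theta_a$,
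\[
\Big(\sum_a\zeta_a^2\Big)^{1/2}\ge\sum_a\frac{\psi(|\zeta_a|)}{\sqrt{1+\theta_a}} .
\]
Here $\theta_a$ is independent of $\zeta_a$ and $\Av\theta_a\le S$. By Jensen's inequality the average of the right side is at least $S/\sqrt{1+S}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}\\
We use Theorem \ref{matrix}, which is proved independently below. Let $U_\Lambda^r$ be the part of $U_\Lambda$ with $L(X)\le r$, and let $Z^r_\Lambda$ and $p^r_\Lambda$ be its partition function and specific pressure. Split the remaining couplings as in Definition 2, so that
\[
U_\Lambda=U^r_\Lambda+\hat V_\Lambda+\tilde V_\Lambda .
\]
Let $\eta_r$ and $x_r$ be the tails, over $L(X)>r$, of the series defining $\|\tilde U\|_1$ and $x$. Put $\epsilon_r=3\sqrt{x_r\ln D}+17x_r$. Both $\eta_r$ and $\epsilon_r$ tend to zero. Theorem \ref{matrix} with $n=D^N$ gives
\[
\big\|\Av e^{\pm\hat V_\Lambda}\big\|\le e^{N\epsilon_r}.
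\]
Let $\langle\cdot\rangle$ be the Gibbs state of $U_\Lambda^r$, which is independent of $\hat V_\Lambda$, and put $\Delta_\Lambda=\ln\Tr e^{U_\Lambda^r+\hat V_\Lambda}-\ln Z_\Lambda^r$. The Golden--Thompson and Peierls--Bogoliubov inequalities \cite{S}, with Jensen's inequality, give
\[
e^{\Delta_\Lambda}\le\langle e^{\hat V_\Lambda}\rangle,\qquad e^{-\Delta_\Lambda}\le e^{-\langle\hat V_\Lambda\rangle}\le\langle e^{-\hat V_\Lambda}\rangle .
\]
Hence $\Av e^{\pm\Delta_\Lambda}\le e^{N\epsilon_r}$. It follows that $|\Av\Delta_\Lambda|\le N\epsilon_r$, and that $|\Delta_\Lambda|>N(\epsilon_r+\delta)$ has probability at most $2e^{-N\delta}$.

Adding $\tilde V_\Lambda$ changes the logarithm of the trace by at most
\[
\|\tilde V_\Lambda\|\le\sum_{i\in\Lambda}y_i,\qquad y_i=\sum_{X\ni i,\ L(X)>r}\frac1{|X|}\sum_j|\tilde J_X^{(j)}|\,\|\Phi_X^{(j)}\| .
\]
The field $y_i$ has mean $\eta_r$. It is stationary and ergodic, being a factor of an i.i.d.\ field. Therefore
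\begin{equation}\label{approx}
\sup_\Lambda|p_\Lambda-p^r_\Lambda|\le\epsilon_r+\eta_r,\qquad
\limsup_{L\to\infty}L^{-d}\,|\ln Z_{C_L}-\ln Z^r_{C_L}|\le\epsilon_r+\eta_r\quad\text{a.s.},
\end{equation}
where the second bound uses the Borel--Cantelli lemma and the multiparameter ergodic theorem \cite{K}. The case $r=0$ gives (\ref{bound}).

The finite range potential $U^r$ is handled by the usual argument. Tile $\Z^d$ by translates of $C_b$. Let $\partial$ be the set of sites of $\Lambda$ whose tile is not contained in $\Lambda$, or which lie within distance $r$ of another tile. Deleting the terms that are not inside a tile contained in $\Lambda$ gives
\[
\Big|\ln Z^r_\Lambda-\sum_{\text{tiles }C\subset\Lambda}\ln Z^r_C\Big|\le\sum_{i\in\partial}\Big(\ln D+\sum_{X\ni i,\ L(X)\le r}\|W_X\|\Big).
\]
The summands on the right are stationary and integrable. Along a van Hove sequence the tiles fill a fraction of $\Lambda$ tending to one, and $\limsup|\partial|/N\le2dr/b$. Thus $\limsup|p^r_\Lambda-p^r_{C_b}|\le K_r/b$, with $K_r$ independent of $b$. The ergodic theorem for $b\Z^d$ gives the same bound almost surely with $L^{-d}\ln Z^r_{C_L}$ in place of $p^r_\Lambda$. Letting $b\to\infty$, both quantities converge to $p^r=\lim_bp^r_{C_b}$. By (\ref{approx}) the $p^r$ converge to a finite $p$, which has the stated properties.

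Finally, $\beta U$ is weakly stable for every $\beta>0$, and in the quantum case
\[
0\le\beta^{-1}\ln\Tr e^{\beta U_\Lambda}-\lmax(U_\Lambda)\le\beta^{-1}N\ln D .
\]
Letting $\beta\to\infty$ proves the last assertion.
\qed

\noindent{\bf Proof of Theorem \ref{matrix}}\\
If $\zeta$ is centred, and is Gaussian or bounded by $R$, then $\Av e^\zeta\le\exp(\frac12e^R\Av\zeta^2)$. Applied at each spin configuration, this gives $\|\Av e^V\|\le e^{x/2}$ in the classical case.

For matrices, suppose first that all couplings obey $|J_\alpha|\|\Phi_\alpha\|\le R$. Since $\Pi_\alpha J_\alpha\Pi_\alpha=0$, multiplication by $V$ on ${\cal L}$ is the operator
\[
A+A^*+B,\qquad B=\sum_\alpha\Phi_\alpha(1-\Pi_\alpha)J_\alpha(1-\Pi_\alpha).
\]
The operator $B$ preserves each ${\cal L}_Y$ and has norm at most $R|Y|$ there. The matrix $\Av e^V$ is the compression of $e^{A+A^*+B}$ to ${\cal L}^0=\C^n$. We use the norm convergent Dyson expansion
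\[
e^{A+A^*+B}=\sum_{k\ge0}\int e^{t_0B}(A+A^*)e^{t_1B}\cdots(A+A^*)e^{t_kB}\,dt,
\]
where the integral is over the simplex $t_0+\dots+t_k=1$, of volume $1/k!$.

A word leading from ${\cal L}^0$ back to ${\cal L}^0$ contains the same number $q$ of factors $A$ and $A^*$. There are at most $\binom{2q}q$ such words, and they only visit spaces ${\cal L}^m$ with $m\le q$. The exponentials therefore contribute at most $e^{Rq}$ in total. By Lemma \ref{annih},
\[
\|\Av e^V\|\le1+\sum_{q\ge1}\frac{x^q(\ln n+3q)^q}{(q!)^2}\le1+\sum_{q\ge1}\frac{(2x\ln n)^q+(6xq)^q}{(q!)^2}.
\]
Using $\sum_{q\ge0}y^q/(q!)^2\le e^{2\sqrt y}$ and $q^q\le e^qq!$, we obtain
\[
\|\Av e^V\|\le e^{2\sqrt{2x\ln n}}+e^{6ex}-1\le e^{3\sqrt{x\ln n}+17x}.
\]

To include Gaussian couplings we may assume $R>0$, by continuity. Replace each Gaussian term $J\Phi$ of variance $s^2$ by $M$ terms $sM^{-1/2}\varepsilon_a\Phi$ in the same block, with independent signs $\varepsilon_a$. This leaves $v$ unchanged. It conjugates the matrix defining $w$ by an isometry, so $w$ is unchanged too. For large $M$ the bounded case applies. The central limit theorem and Fatou's lemma, applied to $\langle\varphi,e^V\varphi\rangle\ge0$ for each unit vector $\varphi$, give (\ref{bennett}).

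If all couplings are Gaussian we can take $R=0$. Then (\ref{bennett}) for $\beta V$ yields
\[
\Av\lmax(V)\le\beta^{-1}\ln\Av\Tr e^{\beta V}\le\beta^{-1}\ln n+3\sqrt{x\ln n}+17\beta x .
\]
Optimising over $\beta>0$ gives (\ref{nck}), since $3+2\sqrt{17}<12$.
\qed

\noindent{\bf Proof of Theorem \ref{iff}}\\
By (\ref{trunc}) and Theorem \ref{main}, it remains to show that $S(U)=\infty$ forces $p_{C_L}\to\infty$. Put $E_\Lambda=\Av\lmax(U_\Lambda)$. In both examples $p_\Lambda-E_\Lambda/N$ is bounded below, so it suffices to prove $L^{-d}E_{C_L}\to\infty$. Let $S_r<\infty$ be the part of $S(U)$ with $L(X)\le r$, so that $S_r\uparrow\infty$. Call a site {\it interior} if its distance from $\Lambda^c$ in the maximum norm is at least $r$. For fixed $r$, the fraction of interior sites of $C_L$ tends to one.

{\it Example 1.} We use a greedy configuration, as in \cite{ALR}. Order $\Z^d$ lexicographically and write
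\[
U_\Lambda=\sum_i\sigma_ih_i,\qquad h_i=\sum_{X\subset\Lambda,\ \max X=i}J_X\prod_{i'\in X\setminus\{i\}}\sigma_{i'} .
\]
Choose the spins in increasing order so that $\sigma_ih_i=|h_i|$. The spins preceding $i$ depend only on couplings with $\max X<i$. Given these couplings, $h_i$ is a sum of independent centred variables of moduli $|J_X|$. Each translation class has exactly one member with maximum $i$, and $\kappa$ is increasing. So Lemma \ref{scalar} gives $\Av|h_i|\ge\kappa(S_r)$ at interior sites. Hence $\liminf_LL^{-d}E_{C_L}\ge\kappa(S_r)$, which diverges as $r\to\infty$.

{\it Example 2.} We optimise a product state on a random set of sites, an idea also used in \cite{HM}. Fix a finite set ${\cal A}$ of one-site density matrices spanning the self-adjoint operators. In the classical case take the point masses.

Let $\Phi$ act on $X$. For $i\in X$, $\rho\in{\cal A}^X$ and $\rho_i'\in{\cal A}$, let $\partial_i\Phi$ be the expectation of $\Phi$ in the product state $\rho$, minus its expectation with $\rho_i$ replaced by $\rho_i'$. If all these numbers vanish, then $\Phi$ is constant, and so zero when $\Tr\Phi=0$. By equivalence of norms in finite dimension, there is $c\in(0,1]$ such that each $\Phi_X^{(j)}$ has a site $i(X,j)\in X$ with
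\[
\max_{\rho,\rho'}\big|\partial_{i(X,j)}\Phi_X^{(j)}\big|\ge c\,\|\Phi_X^{(j)}\| .
\]
We choose these sites covariantly under translations.

Now draw a uniformly random subset $G\subset\Lambda$ and uniform elements $\rho_i,\rho_i'\in{\cal A}$ for all $i\in\Lambda$, independently of each other and of the couplings. Denote their average by $\E$. Put the state $\rho_i$ at every $i\notin G$. For $i\in G$ let $h_i$ and $h_i'$ be the expectations of $\sum_{X\subset\Lambda,\,X\cap G=\{i\}}W_X$ when site $i$ is in the state $\rho_i$ and $\rho_i'$ respectively. Put at $i$ the state giving the larger value.

Given $G,\rho,\rho'$, the couplings with $|X\cap G|\ne1$ are independent of this product state, so they contribute zero on average. Also $\Av h_i=\Av h'_i=0$, whence $\Av\max(h_i,h_i')=\frac12\Av|h_i-h_i'|$. Thus
\[
E_\Lambda\ge\frac12\sum_{i\in\Lambda}\E\Av\Big|\sum_{X\subset\Lambda,\,j}J_X^{(j)}\gamma_{X,j,i}\Big|,\qquad\gamma_{X,j,i}=1_{X\cap G=\{i\}}\,\partial_i\Phi_X^{(j)} .
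\]
For an interior site $i$ let $\Sigma_i$ be the sum of $\Av\psi(|J_X^{(j)}\gamma_{X,j,i}|)$ over the pairs $(X,j)$ with $i(X,j)=i$ and $L(X)\le r$. Always $|\gamma|\le2\|\Phi\|$. For these pairs, $|\gamma|\ge c\|\Phi\|$ with probability at least $\delta=2^{-k}|{\cal A}|^{-k-1}$. Hence $\Sigma_i\le4S_r$ and $\E\Sigma_i\ge\delta c^2S_r$. By Lemma \ref{scalar} the contribution of $i$ is at least $\frac12\E\kappa(\Sigma_i)$, so
\[
\liminf_LL^{-d}E_{C_L}\ge\frac{\delta c^2S_r}{8\sqrt{1+4S_r}} .
\]
This again diverges as $r\to\infty$.
\qed

\noindent{\bf Proof of Theorem \ref{nec}}\\
Let $J$ be centred and $b=\frac12\Av|J|$. For convex $f$,
\[
\Av f(J)\ge\tfrac12\big(f(b)+f(-b)\big).
\]
Indeed, the conditional mean of $J$ given the indicator of $J>0$ takes its values outside $(-b,b)$. There $f$ lies above the affine function that agrees with it at $\pm b$. So replacing each coupling by $\pm b$, with independent uniform signs, does not increase $\Av\lmax(U_\Lambda)$. We make this replacement.

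Let $e_k=\Av\lmax(U_{C_{2^k}})$. By hypothesis $0\le e_k\le M2^{kd}$ for some $M>0$. By symmetry the smallest eigenvalue has average $-e_k$.

For $k\ge1$ write $U_{C_{2^k}}=H+V$, where $H$ is the sum of the potentials of the $2^d$ subcubes of side $2^{k-1}$. Then $V$ is independent of $H$, and $\Av\lmax(H)=2^de_{k-1}$. Let $\varphi$ be a normalised top eigenvector of $H$, and put
\[
\chi=\big(V-\langle\varphi,V\varphi\rangle\big)\varphi .
\]
Choose a unit vector $\hat\chi\perp\varphi$ with $\chi=\|\chi\|\hat\chi$. For $\tau\ge0$ the trial vector $\varphi+\tau\hat\chi$ gives
\[
(1+\tau^2)\lmax(H+V)\ge\lmax(H)+\langle\varphi,V\varphi\rangle+2\tau\|\chi\|+\tau^2\lambda_{\min}(H+V).
\]
Put $\Theta_k=\sum_{X\subset C_{2^k}}u_X$ and $\Sigma_k=\Theta_k-2^d\Theta_{k-1}$. Thus $\Sigma_k$ is the sum of $u_X$ over the sets occurring in $V$. Given $H$, the vector $\chi$ is a sum of fixed vectors with independent signs, and their squared norms add up to at least $\Sigma_k$. So $\Av\|\chi\|\ge\sqrt{\Sigma_k/3}$ by (\ref{kh}). Averaging the last display, we find
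\[
e_k-2^de_{k-1}\ge2\tau\sqrt{\Sigma_k/3}-2\tau^2M2^{kd}.
\]
With the best $\tau$ this becomes
\[
2^{-kd}e_k-2^{-(k-1)d}e_{k-1}\ge\frac{4^{-kd}\,\Sigma_k}{6M}.
\]
The left side telescopes. Hence, for every $K$,
\[
6M^2\ge\sum_{k=1}^K4^{-kd}\Sigma_k\ge\frac12\sum_{k=1}^K4^{-kd}\Theta_k-\Theta_0 ,
\]
and $\sum_k4^{-kd}\Theta_k<\infty$. Given $X$, choose $k$ with $2L(X)\le2^k<4L(X)$. The cube $C_{2^k}$ contains at least $2^{(k-1)d}$ translates of $X$. So the class of $X$ contributes at least $u_X/(8L(X))^d$ to this convergent series.
\qed

\noindent{\bf Proof of Corollary \ref{cor}}\\
Write $\Phi_\alpha$ for the Pauli strings on $X$, so that $\Phi_\beta\Phi_\alpha=\varepsilon_{\alpha\beta}\Phi_\alpha\Phi_\beta$ with signs $\varepsilon_{\alpha\beta}$. Conjugating by the unitary ${\rm diag}(\Phi_\alpha)$ shows that $[\Phi_\beta\Phi_\alpha]_{\alpha,\beta}$ has the same norm as the matrix $\varepsilon$. This is the $|X|$-th tensor power of the $3\times3$ matrix with $1$ on the diagonal and $-1$ elsewhere, whose eigenvalues are $2,2,-1$. So any block formed from these strings with a common variance $s^2>0$ has $v=3^{|X|}s^2$ and $w=2^{|X|}s^2$. This proves (\ref{ell}).

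Assume (\ref{iso}), that is $\sum^*v_X/|X|<\infty$, and use the splitting (\ref{trunc}). Then $v(\hat W_X)\le v_X$, and (\ref{ell}) holds for $\hat W_X$ unless it vanishes. So $\|\hat U\|_*<\infty$.

For the other part put $a_X=(3^{-|X|}v_X)^{1/2}$. Since $v_X=O(|X|)$, we have $a_X=O((2/3)^{|X|})$. Therefore $\ln(1+1/a_X)\ge c'|X|$ for some $c'>0$, and
\[
\sum_\alpha\Av|\tilde J_{X,\alpha}|\le2v_X\Av\big[\xi^21_{|\xi|>1/a_X}\big]\le\frac{2v_X}{c'|X|}\Av\big[\xi^2\ln(1+|\xi|)\big].
\]
Thus $\|\tilde U\|_1<\infty$, and the potential is weakly stable.

Conversely, orthogonality of the Pauli strings gives $\sum_\alpha(\Tr\rho\Phi_\alpha)^2\le2^{|X|}\Tr\rho^2\le2^{|X|}$ for every density matrix $\rho$. Hence
\[
u_X\ge\tfrac14a_X^2(\Av|\xi|)^2\big(3^{|X|}-2^{|X|}\big)\ge\tfrac1{12}(\Av|\xi|)^2v_X .
\]
If the pressure is bounded, Theorem \ref{nec} gives $\sum^*v_X/L(X)^d<\infty$. When $|X|\ge cL(X)^d$ for all $X$ with $v_X>0$, this implies (\ref{iso}).
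\qed

\end{document}
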